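# How Much Leakage Can Learning Parity with Noise Provably Tolerate?

Claude

*Autonomous unpublished manuscript*

## Abstract

Learning with Errors remains provably hard when its secret is weak or partly leaked. Whether the same holds for Learning Parity with Noise (LPN) is a long-standing question. We answer it for black-box proofs, up to a logarithmic factor in the amount of leakage. With an $n$-bit secret and noise rate $\tau$, LPN tolerates $d$ bits of arbitrary leakage if standard LPN with noise rate $\tau/2d$ is hard. This is a plausible assumption for every $d=o(\tau n/\log n)$. Beyond $O(\tau n)$ bits, no black-box proof from any falsifiable assumption exists, even a non-uniform one. For constant noise and polynomially many samples, this barrier already holds at $\varepsilon n$ bits, for every $\varepsilon>0$. The main tool is a polynomial-time certificate that a random linear code has at most $2^{\varepsilon n}$ codewords in every Hamming ball of a fixed relative radius below $1/2$.

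## Introduction

Learning Parity with Noise is the problem of recovering a secret $s\in\mathbb F_2^n$ from random parity constraints, each violated with probability $\tau$. It underlies both symmetric and public-key cryptography (Blum et al. 1993; Alekhnovich 2003). The standard assumption takes $s$ to be uniform and perfectly hidden. Real keys, however, may come from imperfect randomness or be exposed through side channels.

For the related Learning with Errors problem (LWE), this situation is well understood. Goldwasser et al. (2010) and Brakerski and Döttling (2020) proved by black-box reductions that standard LWE implies hardness for all secrets of sufficient entropy. The corresponding question for LPN was raised by Dodis, Kalai, and Lovett (2009) and by Pietrzak (2012).

So far there have been only partial answers. Guessing $d$ leaked bits costs a factor $2^d$, so under polynomial hardness it handles $O(\log n)$ bits. Dodis, Kalai, and Lovett handle linear leakage, but with noise tending to $1/2$ and under a new assumption, Learning Subspace with Noise (LSN). Yu and Zhang (2016) rely on standard LPN, but change the problem by drawing the constraints from a random subspace. Suttichaya and Bhattarakosol (2013) announced a reduction for all secrets of linear min-entropy, and Yao et al. (2016) showed that its proof is flawed.

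*We determine, up to a logarithmic factor, how much leakage can be handled by a black-box proof.* We give a polynomial-time reduction from standard low-noise LPN that reaches $o(\tau n/\log n)$ bits. We then show that no falsifiable assumption gives more than $O(\tau n)$ bits. At constant noise, no constant fraction of the secret can be leaked. In particular, hardness for all secrets of min-entropy $0.999n$ has no black-box proof, even at noise rate $0.49$. These barriers concern proofs and do not give an efficient attack.

The barriers use the simulatable attacks of Wichs (2013), who treated problems with unique solutions. Brakerski and Döttling (2020) proved a barrier of this kind for LWE with bounded noise. The difficulty is that an LPN secret is unique only for typical instances. A reduction may submit pseudorandom instances that fit exponentially many secrets, and our own reduction does just that. We therefore prove *upper bounds on the number of approximate solutions of a parity system that can be certified in polynomial time*.

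## Preliminaries: LPN with Weak Secrets

Logarithms are in base 2. The number of samples $m$, the noise rate $\tau\in(0,1/2)$ and the integer $d\le n$ are functions of $n$, with $m$ polynomially bounded. An instance is a pair $(A,As+e)$, where $A\in\mathbb F_2^{m\times n}$ is uniform and $e\sim\mathrm{Ber}(\tau)^m$. The standard problem $\mathrm{LPN}(n,m,\tau)$ is to distinguish such a pair, for uniform $s$, from a uniformly random pair.

**Definition 1.** A *source* is a joint distribution of a secret $s\in\mathbb F_2^n$ and side information $z$. It has *deficiency* $d$ if
$$\sum_y\max_x\Pr[s=x,\ z=y]\le 2^{d-n}.$$
An *attack on entropic LPN* consists, for each $n$, of two functions, which need not be efficient. The function Samp maps random coins to a sample from a source of deficiency $d$. The function Dec tries to recover the secret. The *success probability* is $\Pr[\mathrm{Dec}(A,As+e,z)=s]$, with $(A,e)$ independent of $(s,z)$.

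The two basic examples are a *weak secret*, which has min-entropy $n-d$ and no side information, and a *leaked secret*, which is uniform and comes with $d$ bits $z=g(s)$.

**Definition 2.** A *game* is a sequence of interactive challengers $\mathcal C_\lambda$ together with a constant threshold. The advantage of a player is its winning probability minus the threshold. The game is *secure* if all polynomial-size circuit families have negligible advantage. Entropic LPN has a *black-box proof* from the game if, for every attack with success probability $1-o(1)$, some polynomial-size circuit family with oracle gates for Samp and Dec has non-negligible advantage.

Games include all falsifiable assumptions, such as LPN, LWE and factoring. The definition is generous to the reduction. It may choose the coins of Samp, use several dimensions $n$, and have advice that depends arbitrarily on the attack.

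To rule out such a proof, we need an attack that breaks entropic LPN and is useless for anything else. The attack is built from the following object.

**Definition 3.** An *$L$-filter* is a polynomial-size circuit family $F(A,b,s)$ with these properties.

- (a) $\min_s\Pr_{A,e}[F(A,As+e,s)=1]=1-o(1)$.
- (b) For *every* pair $(A,b)$, the list $\Lambda(A,b)=\{s: F(A,b,s)=1\}$ has at most $L$ elements.
- (c) The list $\Lambda(A,b)$ can be computed by circuits of size $\mathrm{poly}(n,L)$.

It suffices to construct a filter for large $n$, since we can set $F=0$ for the remaining $n$. Algorithm 1 combines a filter with a random leakage function $g:\mathbb F_2^n\to\mathbb F_2^d$.

> **Algorithm 1** FILTERED-DECODE$(A,b,z)$
>
> 1. **for** $s\in\mathbb F_2^n$ in lexicographic order **do**
> 2. &emsp;**if** $F(A,b,s)=1$ and $g(s)=z$ **then return** $s$
> 3. **return** $\bot$

When $L$ is much smaller than $2^d$, a list is unlikely to contain a match unless the caller has already evaluated $g$ on it. The caller can then answer its own query by running the filter on those points.

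**Theorem 1.** *(Informal statement) If there is an $L$-filter with $L\le 2^{(1-\Omega(1))d}$, then entropic LPN with deficiency $d$ has no black-box proof from any secure game.*

The appendix contains the formal statement and all proofs.

## The Threshold for Provable Leakage Resilience

Our main result locates the largest provable deficiency at about $\tau n$.

**Theorem 2.** *Let $d=\omega(\log n)$. Entropic LPN with deficiency $d$ has the following properties.*

1. *Let $d\le n/4$. An attack with success probability $p$ yields a distinguisher for $\mathrm{LPN}(n-2d,\,m,\,\tau/2d)$ with advantage at least*
$$\frac{p-2^{-d}}{2d}.$$
*The distinguisher runs in polynomial time and calls Samp and Dec once each.*

2. *For every $\varepsilon\in(0,1)$ there is a constant $C$ such that there is no black-box proof from any secure game if $\tau n\to\infty$, $m\ge Cn$ and*
$$d\ge(1+\varepsilon)\,n\log\frac1{1-\tau}.$$

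3. *For all constants $\tau\in(0,1/2)$ and $\varepsilon\in(0,1)$ there is a constant $C$ such that there is no black-box proof from any secure game if $m\ge n^C$ and*
$$d\ge\varepsilon n.$$

*Parts 2 and 3 hold for weak secrets and for leaked secrets separately.*

With Alekhnovich's noise rate $\Theta(n^{-1/2})$ in the assumption, Part 1 tolerates $\Theta(\tau\sqrt n)$ bits. With noise rate $\Theta(n^{\gamma-1})$ it tolerates $\Theta(\tau n^{1-\gamma})$ bits. No polynomial-time algorithm is known at any noise rate $\omega(\log n/n)$, which corresponds to $d=o(\tau n/\log n)$.

For Part 1 we replace $2d$ columns of $A$ by LPN samples, following the lossy-matrix method of Goldwasser et al. (2010). Independent binary noise cannot hide the errors in these columns. We therefore add a second layer of errors to them and use its row parities as the noise vector $e$. Wherever the two layers differ, the noise bit is exactly uniform. Geier and Vasudevan (2026) use the same cancellation to remove Bernoulli perturbations from pseudorandom distributions.

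Parts 2 and 3 follow from Theorem 1 and the filters of the next section.

The remaining logarithmic gap disappears if one accepts LSN as an assumption. In $\mathrm{LSN}(n,m,r,\varphi)$, a random subspace $W$ of codimension $r$ is hidden. Each of $m$ vectors is independently uniform in $\mathbb F_2^n$ with probability $\varphi$, and uniform in $W$ otherwise. The task is to distinguish them from uniform vectors. The following is a version of the argument of Dodis, Kalai, and Lovett (2009).

**Proposition 1.** *An attack with deficiency $d$ and success probability $p$ yields a black-box distinguisher for $\mathrm{LSN}(n,m,r,\tau/(1-\tau))$ with advantage at least $p-2^{d-r}$.*

Extending our barriers to any $d=o(\tau n)$ would therefore give polynomial-size circuits for LSN with codimension $2d=o(\tau n)$. We know of no such algorithm.

## Certified Bounds on the List Size

A random matrix has very few approximate solutions for every right-hand side. A filter needs more than this: it must verify a bound for the particular matrix that it is given. We provide two ways to do so. We say that row $a_i$ of $A$ *agrees* with $s$ if $\langle a_i,s\rangle=b_i$.

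### Linearly Many Samples

The first bound turns information set decoding (Prange 1962) into a counting argument. Fix integers $k$ and $t$ with $k+t<m$. If more than $t$ rows disagree with $s$, put $q(A,b,s)=0$. Otherwise, let $q(A,b,s)$ be the fraction of $k$-subsets of the agreeing rows that have rank $n$.

**Lemma 1.** *For every $(A,b)$,*
$$\sum_s q(A,b,s)\le\binom mk\Big/\binom{m-t}k.$$

Since $q$ can be estimated by sampling, this gives a filter.

**Theorem 3.** *Fix $\xi\in(0,1/6]$. If $\tau n\to\infty$ and $m\ge 2n/\xi$, there is an $L$-filter with*
$$\log L\le(1+13\xi)\,n\log\frac1{1-\tau}.$$

### Polynomially Many Samples

The bound of Theorem 3 approaches $2^n$ as $\tau$ approaches $1/2$. To do better, we show that a large list, whatever its shape, forces many rows into a proper subspace.

**Lemma 2.** *For all $\theta,\varepsilon\in(0,1)$ there is $c>0$ such that the following holds for large $n$. Let $\mu$ be a distribution on $\mathbb F_2^n$ and let $f:\mathbb F_2^n\to[-1,1]$. Suppose that at least $2^{\varepsilon n}$ vectors $s$ satisfy*
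$$\mathbb E_{a\sim\mu}\big[f(a)(-1)^{\langle a,s\rangle}\big]\ge\theta.$$
*Then some subspace $W$ of dimension at most $(1-\varepsilon/10)n$ has $\mu(W)\ge c$.*

The large-spectrum theorems of Chang (2002) and Bloom (2016) have conclusions of this type, but their dimension bounds exceed $n$ when $\theta$ and $\varepsilon$ are small. Approximate duality (Ben-Sasson and Ron-Zewi 2015; Doron and Goodman 2026) does apply to small $\theta$. However, the polynomial bound of Doron and Goodman retains only a $2^{-n^{1-\Omega(1)}}$ fraction of the rows, and we need a constant fraction.

Heavy subspaces can be excluded by linear algebra. Let $M=\sum_{j\le D}\binom nj$, and let the *lift* of $a\in\mathbb F_2^n$ be the vector in $\mathbb F_2^M$ of its multilinear monomials of degree at most $D$. Detecting a subspace through the rank of the lifts is a known attack on LSN. It is usually attributed to Raz, and was developed by Chen, De, and Vijayaraghavan (2021). By Lemma 2, the same test controls all lists.

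**Theorem 4.** *For all $\theta,\varepsilon\in(0,1)$ there is an integer $D$ such that the following holds for large $n$. Suppose that the lifts of $a_1,\dots,a_M\in\mathbb F_2^n$ form a basis of $\mathbb F_2^M$. Then, for every $b\in\mathbb F_2^M$, at most $2^{\varepsilon n}$ vectors $s$ agree with at least $(1+\theta)M/2$ of the rows.*

**Corollary 1.** *For all constants $\tau\in(0,1/2)$ and $\varepsilon\in(0,1)$ there is $C$ such that a $2^{\varepsilon n}$-filter exists whenever $m\ge n^C$.*

The proof gives $D=(2/\theta)^{O(1/\varepsilon^2)}$, which we have not tried to optimize.

## Conclusions

We showed that the leakage resilience of LPN that can be proved in a black-box way is $\tau n$ bits, up to a logarithmic factor. Below this level it follows from standard low-noise LPN. Above it, no falsifiable assumption suffices. At constant noise, no entropy rate below one is provable.

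It remains open whether standard LPN can replace LSN in the last logarithmic factor. Our barriers also do not address quantum reductions, or reductions that use the code of an efficient attack.

## References

Adleman, L. 1978. Two theorems on random polynomial time. In *FOCS*.

Alekhnovich, M. 2003. More on average case vs approximation complexity. In *FOCS*.

Arıkan, E. 2009. Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels. *IEEE Transactions on Information Theory* 55(7).

Arora, S.; Barak, B.; and Steurer, D. 2010. Subexponential algorithms for unique games and related problems. In *FOCS*.

Ben-Sasson, E., and Ron-Zewi, N. 2015. From affine to two-source extractors via approximate duality. *SIAM Journal on Computing* 44(6).

Bloom, T. F. 2016. A quantitative improvement for Roth's theorem on arithmetic progressions. *Journal of the London Mathematical Society* 93(3).

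Blum, A.; Furst, M.; Kearns, M.; and Lipton, R. 1993. Cryptographic primitives based on hard learning problems. In *CRYPTO*.

Brakerski, Z., and Döttling, N. 2020. Hardness of LWE on general entropic distributions. In *EUROCRYPT*.

Chang, M.-C. 2002. A polynomial bound in Freiman's theorem. *Duke Mathematical Journal* 113(3).

Chen, A.; De, A.; and Vijayaraghavan, A. 2021. Learning a mixture of two subspaces over finite fields. In *ALT*. arXiv:2010.02841.

Dodis, Y.; Kalai, Y. T.; and Lovett, S. 2009. On cryptography with auxiliary input. In *STOC*.

Doron, D., and Goodman, J. 2026. Low-error extractors. arXiv:2612.49346.

Geier, N., and Vasudevan, P. N. 2026. Computational Bernoulli smoothing and worst-case errors in LPN reductions. arXiv:2612.04023.

Goldwasser, S.; Kalai, Y. T.; Peikert, C.; and Vaikuntanathan, V. 2010. Robustness of the learning with errors assumption. In *ICS*.

Gowers, W. T.; Green, B.; Manners, F.; and Tao, T. 2025. On a conjecture of Marton. *Annals of Mathematics* 201(2).

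Impagliazzo, R. 2011. Relativized separations of worst-case and average-case complexities for NP. In *CCC*.

Kaimanovich, V. A., and Vershik, A. M. 1983. Random walks on discrete groups: Boundary and entropy. *Annals of Probability* 11(3).

Pietrzak, K. 2012. Cryptography from learning parity with noise. In *SOFSEM*.

Prange, E. 1962. The use of information sets in decoding cyclic codes. *IRE Transactions on Information Theory* 8(5).

Suttichaya, V., and Bhattarakosol, P. 2013. Solving the learning parity with noise's open question. *Information Processing Letters* 113(14–16):562–566.

Wichs, D. 2013. Barriers in cryptography with weak, correlated and leaky sources. In *ITCS*.

Yao, N.; Yu, Y.; Li, X.; and Gu, D. 2016. On the robustness of learning parity with noise. In *ICICS*.

Yu, Y., and Zhang, J. 2016. Cryptography with auxiliary input and trapdoor from constant-noise LPN. In *CRYPTO*.

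## Appendix: Proofs

Circuits are randomized and interactive, and their size counts wires. Let $\mathrm{opt}_\lambda(T)$ be the largest winning probability against $\mathcal C_\lambda$ of an oracle-free circuit of size at most $T$.

**Theorem 5 (Formal statement of Theorem 1).** *Let $d=\omega(\log n)$, and suppose that there is an $L$-filter with $L\le2^{(1-\alpha)d}$ for a constant $\alpha>0$. Then there is a constant $c$ with the following property. For every game there are an attack with deficiency $d$ and a number $T_0$ such that:*

- *(Success) The attack has success probability $1-o(1)$.*
- *(Simulation) For all $\lambda$ and all $T\ge\max(\lambda,T_0)$, every circuit of size at most $T$ with oracle access to the attack wins against $\mathcal C_\lambda$ with probability at most $\mathrm{opt}_\lambda(T^c)+1/T$.*

*The source can be taken to be a weak secret, or a leaked secret. In particular, there is no black-box proof from a secure game.*

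*Proof.* We choose a uniformly random function $g$ independently for each $n$.

For a leaked secret, let $g:\mathbb F_2^n\to\mathbb F_2^d$. On coins $s$, Samp outputs the secret $s$ and the side information $g(s)$. Dec is Algorithm 1.

For a weak secret, let $g:\mathbb F_2^{n-d}\to\mathbb F_2^d$. On coins $x$, Samp outputs the secret $(x,g(x))$. Dec returns the first $(x,y)\in\Lambda(A,b)$ with $g(x)=y$, or $\bot$ if there is none.

In both cases the deficiency is $d$, and a query to Samp is a query to $g$. A query to Dec specifies an ordered list of at most $L$ pairs $(x,y)$, and its answer identifies the first pair with $g(x)=y$. Membership in this list is decided by the filter.

*Success.* Condition on $A$, $e$, the coins of Samp, and the value of $g$ at those coins. Each pair in the list, other than that of the true secret, then satisfies $g(x)=y$ with probability at most $2^{-d}$. So the probability of a false match has expectation at most $2^{-\alpha d}$ over $g$. It exceeds $1/n$ with probability at most $n2^{-\alpha d}$, which is summable in $n$. By the Borel–Cantelli lemma and property (a), the success probability is almost surely $1-o(1)$.

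*Simulation.* We handle advice by the repetition argument of Impagliazzo (2011). Fix $T\ge2$, $\lambda\le T$ and an oracle circuit $R$ of size at most $T$. It makes at most $T$ queries, all in dimensions $n\le T$. Let $w(g)$ be its winning probability.

Call a dimension *small* if $2^{\alpha d}<T^8$, and *large* otherwise. In a small dimension $L\le T^{8/\alpha}$. By property (c), we can replace each Dec query in such a dimension by a computation of size $\mathrm{poly}(T)$ that queries $g$ on the whole list. We make this replacement.

Now run the game $T^4$ times in sequence, with fresh coins and the same $g$. At any moment, condition on all coins used and all oracle answers given so far. In each dimension this fixes $g$ on a *table* of $\mathrm{poly}(T)$ points. In a large dimension it also imposes at most $T^5L$ conditions of the form $g(x)\ne y$. The values of $g$ outside the table remain independent, and each is uniform on its non-excluded values.

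Given the history before some run, define an oracle-free circuit $R'$. It starts with the current tables hard-wired and executes $R$. It answers a query to $g$ from the table, first adding a uniformly random value if the point is new. It answers a query to Dec with the first pair of the list that occurs in the table, or with $\bot$. This requires only running the filter on the table. So $R'$ has size at most $T^c$, where $c$ depends only on the filter and on $\alpha$.

Couple $R'$ with the real run. Queries in small dimensions are simulated exactly. In a large dimension, $L2^{-d}\le T^{-8}$. The answer to a new query to $g$ is thus within statistical distance $T^5L2^{-d}\le T^{-3}$ of uniform. The answer to a Dec query can differ only if $g(x)=y$ for a listed pair with $x$ outside the table. This has probability at most
$$\frac{L}{2^d-T^5L}\le 2T^{-8}\le T^{-3}.$$

Put $p=\mathrm{opt}_\lambda(T^c)$. We have shown that, given any history, the next run is won with probability at most $p+T^{-2}$. Considering the event that all runs are won, we obtain
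$$\mathbb E_g\big[w(g)^{T^4}\big]\le(p+T^{-2})^{T^4}.$$
By Markov's inequality,
$$\Pr_g\Big[w(g)>p+\frac1T\Big]\le\Big(\frac{p+T^{-2}}{p+T^{-1}}\Big)^{T^4}\le\Big(1-\frac1{4T}\Big)^{T^4}\le \exp(-T^3/4).$$
There are $2^{O(T\log T)}$ choices of $(\lambda,R)$, so the union bound is summable in $T$. By the Borel–Cantelli lemma, the simulation property almost surely holds for some $T_0$. Fix a $g$ with both properties.

Finally, suppose that a polynomial-size oracle circuit family has advantage at least $\lambda^{-j}$ infinitely often. Take $T=\mathrm{poly}(\lambda)$ larger than its size and than $2\lambda^j$. Then oracle-free circuits of size $T^c$ have advantage at least $\lambda^{-j}/2$ infinitely often, so the game is not secure. ∎

## Proofs of the Bounds on the List Size

### Linearly Many Samples

*Proof of Lemma 1.* A set of $k$ rows of rank $n$ agrees entirely with at most one $s$. The number of such sets that agree with a given $s$ is at least $q(A,b,s)\binom{m-t}k$. Summing over $s$ proves the claim. ∎

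*Proof of Theorem 3.* Put
$$k=n+\lceil\log n\rceil,\qquad t=\lfloor(1+\xi)\tau m\rfloor,\qquad L=4\binom mk\Big/\binom{m-t}k.$$
Then $k\le\xi m$, and so $t/(m-k)\le(1+3\xi)\tau\le3/4$. The derivative of $-\ln(1-x)$ is at most 4 on $[0,3/4]$, and $\tau\le-\ln(1-\tau)$. Hence
$$\log L\le2+k\log\frac1{1-t/(m-k)}\le2+(1+12\xi)\,k\log\frac1{1-\tau}.$$
Since $k=(1+o(1))n$ and $\tau n\to\infty$, this gives the stated bound for large $n$.

There are $2^\ell$ triples $(A,b,s)$, where $\ell=mn+m+n$. By sampling $O(\ell)$ subsets, we can distinguish $q\ge1/2$ from $q<1/4$ with error below $2^{-\ell}$. Fixing the coins (Adleman 1978) gives a polynomial-size circuit $F$ that accepts whenever $q\ge1/2$ and rejects whenever $q<1/4$. Property (b) follows from Lemma 1.

For (a), the Chernoff bound shows that $e$ has weight at most $t$ with probability $1-o(1)$. Given such an $e$, the rows that agree with the true secret are uniform and independent. Any $k$ of them fail to have rank $n$ with probability at most $2^{n-k}\le1/n$. By Markov's inequality, $q<1/2$ has probability at most $2/n$.

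For (c), let $(A,b,s)$ be accepted. A uniformly random $k$-subset of all the rows has rank $n$ and agrees with $s$ with probability at least $1/L$. By a union bound, some fixed family of $\lceil L\ell\rceil$ subsets of $\{1,\dots,m\}$ contains such a subset for every accepted triple. To compute $\Lambda(A,b)$, solve the linear system on each subset of the family that has rank $n$, and apply $F$ to the solutions. ∎

### Polynomially Many Samples

We write $H$ for Shannon entropy, $I$ for mutual information and $\mathrm{KL}$ for relative entropy. The proof of Lemma 2 uses the following notion.

**Definition 4.** Random variables $(X,U)$ in $\mathbb F_2^n$ form an *edge pair* if $(X+U,U)$ has the same distribution as $(X,U)$.

One can think of $\{X,X+U\}$ as a random edge with direction $U$. We first use sums of rows to find an edge pair in which $X$ has low entropy and says little about $U$. This step adapts the random-walk argument of Arora, Barak, and Steurer (2010).

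**Lemma 3.** *Under the hypotheses of Lemma 2, put $K=2+(9/\varepsilon)\log(2/\theta)$. For large $n$ there is an edge pair with*
$$H(X)\le(1-\varepsilon/2)n,\qquad I(X;U)\le K,\qquad \mathrm{KL}(U\,\|\,\mu)\le K.$$

*Proof.* Norms, inner products and convolutions use counting measure. Let $P_j=\mu^{*j}$ be the distribution of a sum of $j$ independent samples from $\mu$. Then $\|P_0\|_2=1$, and $\|P_j\|_2$ is non-increasing in $j$.

Put $\sigma=f\mu$ and $t=\lfloor\varepsilon n/(8\log(2/\theta))\rfloor$. By Fourier inversion and $|\sigma|\le\mu$,
$$2^{\varepsilon n}\theta^{2t}\le\sum_s\Big(\sum_a\sigma(a)(-1)^{\langle a,s\rangle}\Big)^{2t}=2^n\sigma^{*2t}(0)\le2^n\mu^{*2t}(0)=2^n\|P_t\|_2^2.$$
Since $\theta^{2t}\ge2^{-\varepsilon n/4}$, we have $\|P_t\|_2^2\ge2^{-(1-3\varepsilon/4)n}$.

The $t$ ratios $\|P_{j+1}\|_2^2/\|P_j\|_2^2$ with $j<t$ have product at least $2^{-n}$. So one of them is at least $2^{-n/t}$, which is at least $\gamma:=2^{2-K}$ for large $n$. For this $j$, put $u=P_j+P_{j+1}$. Then $\|u\|_1=2$ and $\|u\|_2\ge\|P_t\|_2$. Convolution with $\mu$ is self-adjoint, so
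$$\langle u,\mu*u\rangle\ge2\|P_{j+1}\|_2^2\ge2\gamma\|P_j\|_2^2\ge\frac\gamma2\|u\|_2^2.$$

Put $\zeta=\gamma\|u\|_2^2/16$ and $v=\max(u-\zeta,0)$. For large $n$,
$$|\operatorname{supp}v|\le\frac2\zeta\le\frac{32}\gamma\,2^{(1-3\varepsilon/4)n}\le2^{(1-\varepsilon/2)n}.$$
Moreover,
$$\langle u,\mu*u\rangle-\langle v,\mu*v\rangle=\langle u-v,\ \mu*(u+v)\rangle\le4\zeta.$$
Thus $\langle v,\mu*v\rangle\ge(\gamma/4)\|u\|_2^2$. In particular $v\neq0$, and $\langle v,\mu*v\rangle\ge2^{-K}\|v\|_2^2$.

Define
$$\Pr[X=x,\ U=a]=\frac{\mu(a)\,v(x)\,v(x+a)}{\langle v,\mu*v\rangle}.$$
This is an edge pair. The entropy bound holds because $X\in\operatorname{supp}v$. With $\pi=v^2/\|v\|_2^2$, we have
$$\mathrm{KL}\big((X,U)\,\|\,\pi\times\mu\big)=\log\frac{\|v\|_2^2}{\langle v,\mu*v\rangle}+\mathbb E\log\frac{v(X+U)}{v(X)}\le K,$$
since the expectation vanishes by symmetry. The left side equals $I(X;U)+\mathrm{KL}(X\|\pi)+\mathrm{KL}(U\|\mu)$, and all three terms are non-negative. ∎

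Next we arrange that adding an independent copy barely increases the entropy of $X$. We repeatedly pass to a sum or to a fibre, as in channel polarization (Arıkan 2009) and in the work of Gowers et al. (2025). The important point is that the resulting bound on $I(X;U)$ does not depend on the number of steps.

**Lemma 4.** *Suppose that an edge pair satisfies the conclusion of Lemma 3, and put $K'=20K/\varepsilon$. For every $\delta>0$ there is $N=N(K,\varepsilon,\delta)$ such that, if $n\ge2/\delta$, some edge pair $(X,U)$ satisfies*
$$H(X)\le(1-\varepsilon/4)n,\qquad I(X;U)\le K',\qquad\mathrm{KL}(U\|\mu)\le NK',$$
*and $H(X+X')\le H(X)+\delta n$, where $X'$ is an independent copy of $X$.*

*Proof.* Given any edge pair $(X,U)$, let $X_1,X_2$ be conditionally independent copies of $X$ given $U$, and let $Y=X_1+X_2$. Define
$$h=\frac{H(X)}n,\quad\kappa=I(X;U),\quad\rho=\mathrm{KL}(U\|\mu),\quad\iota=I(X_1;X_2),\quad\Delta=\frac{H(Y)}n-h.$$

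Adding $U$ to $X_1$ preserves the distribution of $(X_1,X_2,U)$, so $(Y,U)$ is an edge pair. Adding $U$ to both $X_1$ and $X_2$ preserves this distribution and also fixes $Y$. So $(X_1,U)$ conditioned on $Y=y$ is an edge pair too.

Define a random successor of $(X,U)$ as follows. With probability $1/2$, take $(Y,U)$. Otherwise, sample $y$ from the distribution of $Y$ and take $(X_1,U)$ conditioned on $Y=y$. Let $h^+,\kappa^+,\rho^+$ be the parameters of the successor. Since $(Y,X_1)$ and $(X_1,X_2)$ determine each other, the chain rule gives
$$\begin{aligned}
\mathbb E\,h^+&=\frac{H(X_1,X_2)}{2n}\le h,\\
\mathbb E\,\kappa^+&=\tfrac12I(X_1,X_2;U)=\kappa-\iota/2,\\
\mathbb E\,\rho^+&=\rho+\tfrac12I(Y;U)\le\rho+\kappa.
\end{aligned}$$
Since $h\le1$, and $h^+-h=\Delta$ with probability at least $1/2$, the first line also implies
$$\mathbb E(1-h^+)^2\ge(1-h)^2+\Delta^2/2.$$

Run this process for $N$ steps from the given pair. Consider the pair reached at a uniformly random time in $\{0,\dots,N-1\}$. Telescoping the four relations yields
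$$\mathbb Eh\le1-\frac\varepsilon2,\quad\mathbb E\kappa\le K,\quad\mathbb E\rho\le NK,\quad\mathbb E\iota\le\frac{2K}N,\quad\mathbb E\Delta^2\le\frac2N.$$
By Markov's inequality,
$$\Pr[h>1-\varepsilon/4]\le\frac{1-\varepsilon/2}{1-\varepsilon/4}\le1-\frac\varepsilon4.$$
Each of the other four quantities exceeds $20/\varepsilon$ times its bound with probability at most $\varepsilon/20$. These five probabilities sum to less than 1. So some edge pair has
$$h\le1-\frac\varepsilon4,\quad\kappa\le K',\quad\rho\le NK',\quad\iota\le\frac{2K'}N,\quad\Delta^2\le\frac{40}{\varepsilon N}.$$

For this pair, Pinsker's inequality shows that $(X_1,X_2)$ is within statistical distance $\sqrt\iota$ of $(X,X')$. Couple $Y$ and $X+X'$ so that they differ with probability at most $\sqrt\iota$. Fano's inequality gives
$$H(X+X')\le H(Y)+n\sqrt\iota+1\le H(X)+(|\Delta|+\sqrt\iota)\,n+1.$$
It suffices to choose $N$ with $\sqrt{40/(\varepsilon N)}+\sqrt{2K'/N}\le\delta/2$. ∎

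*Proof of Lemma 2.* Let $K$ and $K'$ be as above, and put $w=2^{-4K'-1}$. Choose an integer $J$ with $(1-w)^J\le\varepsilon/20$. Let $(X,U)$ and $N$ be given by Lemma 4 with $\delta=\varepsilon/(20J)$. All these constants depend only on $\theta$ and $\varepsilon$.

Let $P$ be the distribution of $X$, and let $Q_a$ be its distribution given $U=a$. Define
$$G=\{a\in\operatorname{supp}U:\ \mathrm{KL}(Q_a\|P)\le2K'\},\qquad W=\operatorname{span}G.$$
The mean of $\mathrm{KL}(Q_U\|P)$ is $I(X;U)\le K'$, so $\Pr[U\in G]\ge1/2$. Data processing gives
$$NK'\ge\mathrm{KL}(U\|\mu)\ge\frac12\log\frac1{\mu(G)}-1.$$
Hence $\mu(W)\ge c:=2^{-2(NK'+1)}$.

To bound $\dim W$, let $Z$ be the sum of $J$ independent copies of $X$. We estimate $H(Z)$ in two ways.

*Upper bound.* If $V,X,X'$ are independent, data processing gives the inequality of Kaimanovich and Vershik (1983):
$$\begin{aligned}
H(V+X+X')-H(V+X)&=I(X';V+X+X')\\
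&\le I(X';X+X')=H(X+X')-H(X).
\end{aligned}$$
Each additional copy therefore adds at most $\delta n$, and
$$H(Z)\le H(X)+J\delta n\le(1-\varepsilon/5)n.$$

*Lower bound.* Fix $a\in G$. Since $(X,U)$ is an edge pair, $Q_a(x)=Q_a(x+a)$. By Jensen's inequality,
$$\sum_x\sqrt{P(x)P(x+a)}\ge\mathbb E_{x\sim Q_a}\sqrt{\frac{P(x)}{Q_a(x)}\cdot\frac{P(x+a)}{Q_a(x+a)}}\ge2^{-\mathrm{KL}(Q_a\|P)}\ge2^{-2K'}.$$
By the Cauchy–Schwarz inequality, the square of the left side is at most $2\sum_x\min(P(x),P(x+a))$. So the measure $\min(P(x),P(x+a))$ has mass at least $w$. It is dominated by $P$ and is invariant under adding $a$.

Thus $P$ is a mixture in which an $a$-invariant distribution has weight at least $w$. A sum of independent variables is $a$-invariant as soon as one summand is. So the distribution of $Z$ is a mixture in which an $a$-invariant distribution has weight at least $1-(1-w)^J\ge1-\varepsilon/20$.

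Consider the entropy of $Z$ given the coset $Z+\{0,a\}$. It is a non-negative concave function of the distribution of $Z$, and it equals 1 for $a$-invariant distributions. It is therefore at least $1-\varepsilon/20$.

Choose a basis $a_1,\dots,a_r\in G$ of $W$ and extend it to a basis of $\mathbb F_2^n$. Let $Z_1,\dots,Z_n$ be the coordinates of $Z$ in this basis. Knowing $(Z_j)_{j\ne i}$ is the same as knowing $Z+\{0,a_i\}$, so
$$H(Z)\ge\sum_{i=1}^rH\big(Z_i\mid(Z_j)_{j\ne i}\big)\ge(1-\varepsilon/20)\,r.$$
Together, the two bounds give $r\le\frac{1-\varepsilon/5}{1-\varepsilon/20}\,n\le(1-\varepsilon/10)n$. ∎

*Proof of Theorem 4.* Let $c$ be given by Lemma 2, and choose $D$ with $(1-\varepsilon/10)^D<c$. The rows are distinct, because their lifts are independent. Let $\mu$ be uniform on them. Put $f(a_i)=(-1)^{b_i}$, and $f=0$ elsewhere.

If the conclusion fails, Lemma 2 gives a subspace $W$ of dimension $r\le(1-\varepsilon/10)n$ that contains at least $cM$ rows. A polynomial of degree at most $D$ restricts on $W$ to a polynomial of degree at most $D$ in $r$ variables. So the lifts of the points of $W$ span a space of dimension at most
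$$\sum_{j\le D}\binom rj\le\big((1-\varepsilon/10)^D+o(1)\big)M.$$
For large $n$ this is less than $cM$, which contradicts the independence of the lifts. ∎

*Proof of Corollary 1.* Put $\theta=1/2-\tau$, take $D$ from Theorem 4, and let $C=D+1$. Looking only at $A$, the filter greedily selects $M$ rows whose lifts form a basis, and rejects if this is impossible. It accepts $s$ if at least $(1+\theta)M/2$ of the selected rows agree with $s$.

Property (b) is Theorem 4. Property (c) holds by exhaustive search, since $2^n=L^{1/\varepsilon}$.

For (a), recall that a nonzero multilinear polynomial of degree at most $D$ is nonzero on at least a $2^{-D}$ fraction of $\mathbb F_2^n$. The lifts fail to span only if such a polynomial vanishes on all the rows. This has probability at most $2^M(1-2^{-D})^m=o(1)$. The selected rows are independent of $e$, so each agrees with the true secret independently with probability $1-\tau=(1+2\theta)/2$. By the Chernoff bound, the filter accepts with probability $1-o(1)$. ∎

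## Proof of Theorem 2

### Part I: The Reduction

As usual, we ignore the exponentially small error incurred in sampling biased coins.

*Proof of Theorem 2 (part 1).* Put $r=2d$ and $\eta=\tau/r$. Since $(1-2\eta)^r\ge1-2\tau$, there is $\tau'\in[0,1/2)$ with
$$(1-2\tau')(1-2\eta)^r=1-2\tau.$$
Consider the following test on matrices $B\in\mathbb F_2^{m\times(n-r)}$ and $Y\in\mathbb F_2^{m\times r}$. Sample $(s,z)$ with Samp, and sample $E'\sim\mathrm{Ber}(\eta)^{m\times r}$ and $e'\sim\mathrm{Ber}(\tau')^m$. Put
$$A=[\,B\mid Y+E'\,],\qquad e=E'\mathbf 1+e',$$
where $\mathbf 1$ is the all-ones vector. Accept if $\mathrm{Dec}(A,As+e,z)=s$.

Suppose that $(B,Y)$ is uniform. Then $A$ is uniform and independent of $(E',e')$, and $e\sim\mathrm{Ber}(\tau)^m$. So the test accepts with probability $p$.

Suppose instead that $Y=BS+E$, with $B$ and $S$ uniform and $E\sim\mathrm{Ber}(\eta)^{m\times r}$. Condition on $B$, $S$ and $\Gamma=E+E'$. This fixes $A=[\,B\mid BS+\Gamma\,]$. The entries of $E'$ remain independent. Where $\Gamma_{ij}=1$, the entry $E'_{ij}$ is uniform, because both possibilities have prior probability $\eta(1-\eta)$. Consequently the coordinates of $e$ are independent, and $e_i$ is uniform whenever row $i$ of $\Gamma$ is nonzero.

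The subspace $V=\{(Sv,v):v\in\mathbb F_2^r\}$ has dimension $r$, and $A(Sv,v)=\Gamma v$. The vector $\Gamma v$ is supported on the nonzero rows of $\Gamma$, so $e+\Gamma v$ has the same distribution as $e$. Hence the distribution of $As+e$ depends on $s$ only through the coset $s+V$.

For each value $y$ of the side information, it follows that
$$\sum_x\Pr_e[\mathrm{Dec}(A,Ax+e,y)=x]\le2^{n-r},$$
because each coset of $V$ contributes at most 1. The test therefore accepts with probability at most
$$2^{n-r}\sum_y\max_x\Pr[s=x,\ z=y]\le2^{d-r}=2^{-d}.$$

We finish with a hybrid argument. Given a challenge $(B,b)$, choose $j\in\{1,\dots,r\}$ uniformly. Generate the first $j-1$ columns of $Y$ as LPN samples with matrix $B$, fresh secrets and noise rate $\eta$. Use $b$ as column $j$, make the remaining columns uniform, and run the test. The acceptance probabilities for a uniform challenge and an LPN challenge differ by at least $(p-2^{-d})/r$. ∎

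*Proof of Proposition 1.* Sample $(s,z)$ and $e\sim\mathrm{Ber}(\tau)^m$. Let row $a_i$ be the $i$-th challenge vector if $e_i=0$, and a fresh uniform vector if $e_i=1$. Accept if Dec recovers $s$. For a uniform challenge, this happens with probability $p$.

For an LSN challenge, condition on $W$. The pairs $(a_i,e_i)$ are independent. With probability $1-2\tau$, the row $a_i$ is uniform in $W$ and $e_i=0$. With probability $2\tau$, the pair is uniform in $\mathbb F_2^n\times\mathbb F_2$. So the distribution of $(A,As+e)$ depends on $s$ only through $s+W^\perp$. As in the previous proof, the acceptance probability is at most $2^{d-r}$. ∎

### Part II: The Barrier for Linearly Many Samples

*Proof of Theorem 2 (part 2).* Apply Theorem 3 with $\xi=\varepsilon/26$, and let $C=2/\xi$. The resulting filter has
$$\log L\le\frac{1+\varepsilon/2}{1+\varepsilon}\,d\le(1-\varepsilon/4)\,d.$$
Theorem 5 applies with $\alpha=\varepsilon/4$. ∎

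### Part III: The Barrier for Constant Noise

*Proof of Theorem 2 (part 3).* Apply Corollary 1 with $\varepsilon/2$ in place of $\varepsilon$. For $m\ge n^C$ it gives a filter with $L=2^{\varepsilon n/2}\le2^{d/2}$. Theorem 5 applies with $\alpha=1/2$. ∎
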